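\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{basicassumption}{Basic Assumption}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\vp}{v^{\rm p}}
\newcommand{\vl}{\underline{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\QED}{\hfill{\it Q.E.D.}}
\DeclareMathOperator{\E}{E}
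\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{\bf Sharp Bounds for Linear-Quadratic Information Design under Arbitrary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In games with linear best responses and a Gaussian state, Miyashita and Ui reduce information design with a quadratic objective to a semidefinite program and characterize optimality by a linear equation.
We drop the Gaussian assumption.
For every prior with finite variance, we determine the exact worst-case fraction of the semidefinite value that the designer can attain, or equivalently, how closely their equation can be met.
For convex objectives such as welfare, this fraction is the largest share of variance that can be split off the state as a Gaussian scale mixture.
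Its infimum over priors on $\R^m$ is $\kappa_*/m$, where $\kappa_*=0.4049\ldots$, and for log-concave priors it is bounded below by a universal constant.
These bounds are sharp already for utilitarian welfare on unweighted, undirected networks.
The formula for the fraction is a case of a Blackwell-type theorem that gives the best constant for comparing any two priors.
\end{abstract}

\section{Introduction}

An information designer commits to the signals that the agents in a game receive about an unknown state.
Suppose that best responses are linear, the designer's objective is quadratic, and the state is Gaussian.
\citet{MU}, henceforth MU, show that her problem is then a semidefinite program (SDP).
Their main theorem characterizes optimality by a linear equation
\begin{equation}\label{opt}
A_\Lambda\sigma=B_\Lambda\theta \tag{OPT}
\end{equation}
between the centered equilibrium actions $\sigma$ and the centered state $\theta$.
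Under any other prior, the value of the SDP is only an upper bound.
MU leave open whether this bound is tight when there are finitely many agents.

We determine, for each prior, exactly how far from tight it can be.
The gap between the bound and the true value is the least mean square error with which \eqref{opt} can be satisfied, so our result is a sharp version of MU's theorem for arbitrary priors.

The answer is a decomposition of the state.
Write $\theta=\xi+e$, where $\xi$ is a Gaussian vector with the covariance of $\theta$, multiplied by an independent scalar.
Let $\kappa$ be the largest share of the variance that $\xi$ can carry when $e$ is uncorrelated with $\xi$.
Let $\gamma$ be the largest share when $e$ has mean zero given $\xi$.
The worst-case ratio of the true value to the SDP value is $\kappa$ over convex objectives, and it is $\gamma$ over all quadratic objectives.

For convex objectives, the SDP is accurate up to a factor that depends on neither the game, the number of agents, nor the prior.
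The infimum of $\kappa$ over priors on $\R^m$ is
\[
\frac{\kappa_*}{m},\qquad\text{where}\quad \kappa_*\equiv\max_{t\in\R}\frac{\varphi(t)^2}{1-\Phi(t)}=0.4049\ldots
\]
and $\varphi$ and $\Phi$ are the standard normal density and distribution function.
For log-concave priors the dependence on $m$ disappears.
For general objectives there is no such guarantee, because $\gamma=0$ whenever the state is bounded.

The Gaussian benchmark is not essential.
For any two priors $\mu$ and $\nu$, we find the largest $c$ such that the value under $\mu$ is always at least $c$ times the value under $\nu$.
When the covariances agree, the designer prefers $\mu$ in every game if and only if $\mu$ is the law of a randomly weighted sum of independent draws from $\nu$ and a Gaussian vector.

The guarantees come from running a policy designed for $\nu$ on the component $\xi$.
Most of the work lies in showing that nothing better can be guaranteed.
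We classify the linear maps between spaces of random variables that preserve mean independence.
We then build a game that amplifies only the part of the state that is aligned with such a map, and we reproduce this game on an unweighted, undirected network.

\medskip

{\it Related literature.}
The moment restrictions behind the SDP go back to \citet{BM} and \citet{BHM}.
With a single receiver, \citet{Tamura} solves the Gaussian case and \citet{SB} study relaxations for general priors.
\citet{ML} show that the single-receiver bound is exact for all objectives if and only if the standardized prior is invariant under rotations.
With many agents, \citet{SY} and \citet{MUP} identify symmetric games with a scalar common state in which informing a subset of agents is optimal under every prior.
These papers find cases in which the Gaussian value is attained.
We quantify the loss in all the remaining cases, without symmetry.

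Our bounds are inequalities of the type introduced by \citet{Groth}.
For a fair binary state we have $\kappa=2/\pi$, the constant that \citet{Nesterov} obtains for quadratic optimization over the cube.
The idea of splitting off a linear Gaussian component and discarding a nonnegative remainder is due to \citet{Rietz}; see also \citet{AN}.
Our classification of linear maps is in the spirit of \citet{Hardin}, who derives spherical symmetry from linear regressions, and it relies on the representation theorem of \citet{K73}.
The maximization that defines $\kappa_*$ is the one behind the ``27 percent rule'' of \citet{Kelley} and \citet{Cox}.
The log-concave bound combines the transport argument of \citet{Tal} with the solution of the slicing problem by \citet{KL}.

\medskip

{\it Organization.}
Section~\ref{sec_ex} illustrates the results with a binary state.
Section~\ref{sec_model} sets up the model, and Section~\ref{sec_main} states the main theorems.
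Section~\ref{sec_comp} compares arbitrary priors.
Section~\ref{sec_net} describes the worst-case networks, and Section~\ref{sec_disc} discusses the scope of the results.
Proofs are in Appendix~\ref{app}.

\section{Leading example}\label{sec_ex}

Consider the common-value network game from Section~2 of MU.
Let $G=[g_{ij}]$ be the adjacency matrix of an unweighted, undirected graph, and let $|\beta|$ be smaller than the inverse of its spectral radius.
Agent $i$ chooses $a_i\in\R$ and earns
\[
\Big(\theta+\beta\sum_{j\ne i}g_{ij}a_j\Big)a_i-\frac{a_i^2}{2}.
\]
The designer maximizes the sum of the payoffs.
By the first-order conditions, its expectation in an equilibrium $\sigma$ is $\frac12\sum_i\E[\sigma_i^2]$.

Let the state be the standardized indicator of an event $A$ of probability $p\le1/2$, say a boom.
We compare the optimal welfare with its level under a standard normal state.
By Theorem~\ref{thm_main} below, the infimum of this ratio over all $(G,\beta)$ is the largest squared correlation between $\theta$ and a product $S\g$, where $\g$ is standard normal and $S\ge0$ is independent of $\g$.

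To compute it, let
\[
\calI(q)\equiv\varphi(\Phi^{-1}(q)),
\]
which is the largest value of $\E[\1_F\,\g]$ over events $F$ of probability $q$.
The ratio $\calI(q)^2/q$ attains its maximum $\kappa_*$ at $q_*=0.2702\ldots$.
We have $\E[\1_AS\g]\le\E[S\,\calI(\Pr(A\mid S))]$, with equality when $A$ is an upper tail of $\g$ given $S$.
By the Cauchy--Schwarz inequality, the largest squared correlation is the concave envelope of $\calI^2$ at $p$, divided by $p(1-p)$.
Since $(\calI^2)''(q)=2\Phi^{-1}(q)^2-2$, the envelope is linear on $[0,q_*]$ and equals $\calI^2$ on $[q_*,1-q_*]$.
The worst-case ratio is therefore
\[
\frac{\kappa_*}{1-p}\quad\text{if }p\le q_*,\qquad\qquad
\frac{\calI(p)^2}{p(1-p)}\quad\text{if }q_*\le p\le\tfrac12.
\]
It equals $2/\pi$ at $p=1/2$ and tends to $\kappa_*$ as $p\to0$.

When booms are rare, the guarantee comes from a policy with two stages.
The designer first issues a public alert, which covers every boom and enough false alarms to bring the posterior to $q_*$.
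After an alert, she draws a standard normal $\g$ that lies in its top 27 percent exactly in a boom.
She then sends the private signals that would be optimal if $\g$ were the state.

\section{Model}\label{sec_model}

We write $|x|$ for the norm of a vector, $\|X\|\equiv(\E|X|^2)^{1/2}$ for that of a random vector, $A\bullet B\equiv\tr(A^\top B)$, and $A^+$ for the Moore--Penrose inverse.
Random objects are \emph{coupled} if they are defined on a common probability space.
We enlarge probability spaces whenever independent randomness is needed.

\subsection{Setup}

There are $n$ agents with real actions and a state $\theta\in\R^m$.
Agent $i$ has a quadratic payoff whose derivative in $a_i$ is $(R\theta-Qa)_i$.
The designer's payoff is $a^\top Va+a^\top W\theta$, with $V$ symmetric.
We call $(Q,R,V,W)$ an \emph{environment}.
It does not include the prior, and $n$ may vary across environments.

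\begin{basicassumption}
$Q+Q^\top\succ0$, and every prior has mean zero and finite second moments.
\end{basicassumption}

Centering the state and omitting linear terms from the objective lose no generality, because mean actions do not depend on information.

\begin{definition}
An environment is \emph{convex} if $V\succeq0$ and $W=0$.
It is a \emph{network environment} if $V=I/2$, $W=0$, and $Q=I-\beta G$, where $G$ and $\beta<0$ are as in Section~\ref{sec_ex}, and the rows of $R$ are unit vectors, all equal to $1$ when $m=1$.
\end{definition}

Network environments are convex, and their objective is utilitarian welfare.
For $m=1$ they are the games of Section~\ref{sec_ex} with strategic substitutes.

\subsection{Equilibrium and value}

An \emph{information structure} $\pi$ under a prior $\mu$ consists of a state $\theta\sim\mu$ and $\sigma$-fields $\calF_1,\dots,\calF_n$ on the same space.
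Let $P_i\equiv\E[\,\cdot\mid\calF_i]$.
A square-integrable profile $\sigma$ is a Bayes Nash equilibrium if
\begin{equation}\label{foc}
P_i\sigma_i=\sigma_i\quad\text{and}\quad P_i(R\theta-Q\sigma)_i=0\qquad\text{for all }i.
\end{equation}
By the Lax--Milgram theorem there is exactly one equilibrium; see also \citet{Ui}.
It has mean zero, and for fixed $\sigma$-fields it depends linearly on the random vector $\theta$.
Define
\[
\val(\pi)\equiv\E[\sigma^\top V\sigma+\sigma^\top W\theta]\qquad\text{and}\qquad v(\mu)\equiv\sup_\pi\val(\pi)\ge0.
\]

\subsection{The semidefinite bound}

Let $Z$ be the covariance matrix of the prior.
Let $\vp$ and $\vl$ be the maximum and the minimum of $V\bullet X+W\bullet Y$ subject to
\begin{equation}\label{sdp}
\diag(XQ^\top)=\diag(YR^\top),\qquad\begin{bmatrix}X&Y\\Y^\top&Z\end{bmatrix}\succeq0.
\end{equation}
By \eqref{foc}, the moments $X=\E[\sigma\sigma^\top]$ and $Y=\E[\sigma\theta^\top]$ satisfy \eqref{sdp}, so $\vl\le\val(\pi)\le\vp$.
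In a convex environment, $\vl=0$.

For a diagonal matrix $\Lambda$, put
\[
A_\Lambda\equiv\frac{\Lambda Q+Q^\top\Lambda}{2}-V,\qquad B_\Lambda\equiv\frac{\Lambda R+W}{2},\qquad C_\Lambda\equiv B_\Lambda^\top A_\Lambda^+B_\Lambda.
\]
We call $\Lambda$ \emph{dual feasible} if $A_\Lambda\succeq0$ and $B_\Lambda=A_\Lambda A_\Lambda^+B_\Lambda$.
We take the following from Lemma~2 and Proposition~2 of MU.\footnote{We use the absence of a duality gap but not dual attainment, which can fail in degenerate environments. Take $n=2$, $m=1$, $Q=I$, $R=(1,0)^\top$, and the objective $2a_1a_2$. Then $\vp=0$, whereas dual feasibility forces $\lambda_1>0$ and hence $C_\Lambda>0$.}

\begin{proposition}[MU]\label{prop_MU}
$v(N(0,Z))=\vp=\inf\{C_\Lambda\bullet Z:\Lambda\text{ is dual feasible}\}$.
\end{proposition}

\section{Main results}\label{sec_main}

Fix a prior $\mu$ with covariance $Z\succ0$.
If the covariance is singular, replace $\R^m$ by its range.
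We measure the failure of \eqref{opt} by the \emph{residual}
\[
\res(\pi)\equiv\inf_{\Lambda\text{ dual feasible}}\E\big[(A_\Lambda\sigma-B_\Lambda\theta)^\top A_\Lambda^+(A_\Lambda\sigma-B_\Lambda\theta)\big].
\]
For a given dual feasible $\Lambda$, the expectation vanishes exactly when \eqref{opt} holds almost surely.

\begin{definition}
A \emph{Gaussian scale mixture} is a vector $\xi=S\g$, where $\g\sim N(0,Z)$ and the scalar $S\ge0$ is independent of $\g$.
Its \emph{share} is $\E[S^2]$.
Among such vectors coupled with $\theta\sim\mu$, let
\begin{align*}
\kappa(\mu)&\equiv\text{the largest share subject to }\E[(\theta-\xi)\xi^\top]=0,\\
\gamma(\mu)&\equiv\text{the largest share subject to }\E[\theta-\xi\mid\xi]=0.
\end{align*}
\end{definition}

The proofs show that both maxima are attained.
Clearly $0\le\gamma(\mu)\le\kappa(\mu)\le1$.

\begin{theorem}\label{thm_main}
In every environment, an information structure is optimal under $\mu$ if and only if it minimizes the residual, and
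\[
\inf_\pi\res(\pi)=\vp-v(\mu)\le\min\Big\{\big(1-\kappa(\mu)\big)(\vp-\vl),\ \big(1-\gamma(\mu)\big)\vp\Big\}.
\]
Both constants are optimal for every $\mu$.
More precisely, with infima taken over environments in which $\vp>0$,
\[
\inf_{\rm convex}\frac{v(\mu)}{\vp}=\inf_{\rm network}\frac{v(\mu)}{\vp}=\kappa(\mu),\qquad\qquad\inf_{\rm all}\frac{v(\mu)}{\vp}=\gamma(\mu).
\]
\end{theorem}

For a Gaussian prior, $\kappa=\gamma=1$, and the theorem says that optimality means a zero residual.
This is the characterization in Theorem~3 of MU.
It persists when $\mu$ is itself a Gaussian scale mixture, while every other prior has $\kappa(\mu)<1$.
At the other extreme, the condition $\E[\theta\mid\xi]=\xi$ forces $\xi=0$ when $\theta$ is bounded.
With a bounded state and a general objective, the SDP can thus overstate the value by any factor.

Our second theorem shows that this cannot happen for convex objectives.

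\begin{theorem}\label{thm_univ}
The following statements hold:
\begin{enumerate}[\rm i).]
\item For every $m\ge1$, the infimum of $\kappa(\mu)$ over priors on $\R^m$ is $\kappa_*/m$.
Hence, for every prior and every environment,
\[
v(\mu)-\vl\ \ge\ \frac{\kappa_*}{m}\,(\vp-\vl),
\]
and no larger constant works even for network environments.
\item There is a universal constant $c_0>0$ such that $\kappa(\mu)\ge c_0$ for every prior with a log-concave density, in any dimension.
\end{enumerate}
\end{theorem}

The infimum in part (i) is approached by $m$ independent rare events whose probabilities have very different orders of magnitude.
An alert can be tuned to only one of these events at a time, which accounts for the factor $1/m$.

\section{Comparison of priors}\label{sec_comp}

We now replace the Gaussian benchmark by any prior $\nu$ on $\R^m$ other than the point mass at zero.
Let $H$ be the Hilbert space of mean-zero, square-integrable functions on $[0,1]$, with inner product $\ip{\cdot}{\cdot}$ and norm $|\cdot|$.
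We regard its elements as random variables and fix $\zeta\in H^m$ with law $\nu$.

\begin{definition}
An \emph{averaging operator} is a map of the form
\[
Tf=s_0\,\B f+\sum_{j\ge1}s_jf(\tau_j),\qquad f\in H.
\]
Here $\B$ is a centered Gaussian process on $H$ with covariance $\ip{\cdot}{\cdot}$, and each $\tau_j$ is uniform on $[0,1]$.
The random sequence $s=(s_0,s_1,\dots)$ satisfies $\|T\|^2\equiv\E\sum_js_j^2<\infty$, and $s,\B,\tau_1,\tau_2,\dots$ are independent.
\end{definition}

The terms of the series are orthogonal, and $\E[Tf\,Tf']=\|T\|^2\ip{f}{f'}$.
We apply $T$ to vectors coordinatewise.
Thus $T\zeta$ is a randomly weighted sum of a Gaussian vector and independent draws from $\nu$.
Among averaging operators coupled with $\theta\sim\mu$, define
\begin{align*}
\kappa(\mu\mid\nu)&\equiv\sup\big\{\|T\|^2:\E[(\theta-T\zeta)\,Tf]=0\text{ for all }f\in H\big\},\\
\gamma(\mu\mid\nu)&\equiv\sup\big\{\|T\|^2:\E[\theta-T\zeta\mid T\zeta]=0\big\}.
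\end{align*}

\begin{theorem}\label{thm_comp}
Both suprema are attained, and the following statements hold for $c\ge0$:
\begin{enumerate}[\rm i).]
\item $v(\mu)\ge c\,v(\nu)$ in every environment if and only if $c\le\gamma(\mu\mid\nu)$.
\item $v(\mu)\ge c\,v(\nu)$ in every convex environment if and only if $c\le\kappa(\mu\mid\nu)$.
The same is true with network environments in place of convex ones.
\item If $\mu$ and $\nu$ have the same covariance, then $v(\mu)-\vl\ge\kappa(\mu\mid\nu)\,(v(\nu)-\vl)$ in every environment.
\end{enumerate}
\end{theorem}

The case $c=1$ orders priors much as \citet{Blackwell} orders experiments.

\begin{corollary}\label{cor_order}
If $\mu$ and $\nu$ have the same covariance, the following are equivalent:
\begin{enumerate}[\rm i).]
\item $v(\mu)\ge v(\nu)$ in every environment.
\item $v(\mu)\ge v(\nu)$ in every network environment.
\item $\mu$ is the law of $T\zeta$ for an averaging operator with $\|T\|=1$.
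\end{enumerate}
\end{corollary}

Averaging operators appear because obedience is a statement of mean independence, and they are the only linear maps that preserve all such statements.
To make this precise, let $N$ range over $4,8,16,\dots$, and divide $[0,1]$ into $N$ equal intervals, called cells.
Let $H_N\subset H$ consist of the functions that are constant on each cell, and let $H_\infty\equiv\bigcup_NH_N$.

\begin{definition}
A \emph{test} is a pair $(f,g)$ of functions in $H$ with $\E[g\mid f]=0$.
A linear map $T$ from $H_N$ or $H_\infty$ to square-integrable random variables is \emph{consistent} if $\E[Tg\mid Tf]=0$ for every test in its domain.
\end{definition}

\begin{proposition}\label{prop_rigid}
A consistent map on $H_N$ satisfies $\E[Tf\,Tf']=\|T\|^2\ip{f}{f'}$ for some constant $\|T\|\ge0$.
A map on $H_\infty$ is consistent if and only if it is the restriction of an averaging operator.
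\end{proposition}

\section{Worst-case network games}\label{sec_net}

The networks that make $\kappa$ sharp are built from simpler games.
In a \emph{chain}, agent $i$ forecasts a \emph{target}
\[
\ell_i=b_i\cdot\theta+\sum_{j<i}c_{ij}a_j,
\]
so that the equilibrium is given recursively by $a_i=P_i\ell_i$.
Let $C$ be the strictly lower triangular matrix $[c_{ij}]$, and let $\Delta\equiv\Diag(\delta,\delta^2,\dots,\delta^n)$.
A chain is the game with $Q=\Delta(I-C)$ in which $R$ has rows $\delta^ib_i$.
It satisfies the Basic Assumption for small $\delta>0$, because $\Delta^{-1/2}Q\Delta^{-1/2}=I+O(\sqrt\delta)$.

We designate some agents as \emph{output agents}.
The \emph{output} of a profile $a$ is the sum of $\E[a_i^2]$ over these agents.

On a network, each agent of the chain will be represented by a large group.
The designer may inform the members of a group differently, so the group obeys only a weak form of \eqref{foc}.

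\begin{definition}
A mean-zero, square-integrable profile $a$ coupled with $\theta$ is an \emph{$\eta$-play} of a chain if $\E[(\ell_i-a_i)\chi(a_i)]\ge-\eta$ for every $i$ and every nondecreasing $1$-Lipschitz function $\chi$.
\end{definition}

For $h\in H^m$, let $\rho(h)$ be the supremum of $\E[\theta\cdot Th]$ over averaging operators with $\|T\|\le1$ that are coupled with $\theta\sim\mu$.

\begin{proposition}\label{prop_filter}
For every $h\in H_\infty^m$ and $\eps>0$, there are a chain and $\eta>0$ with two properties.
Under $\nu$, some information structure yields an equilibrium output of at least $\ip{h}{\zeta}^2$.
Under $\mu$, every $\eta$-play has output at most $\rho(h)^2+\eps$.
\end{proposition}

The chain accumulates a vector in $H_N$ over many rounds.
Each round adds a small multiple of the state and then applies a list of tests.
Whenever a test fails, the vector loses norm.
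It can therefore grow only while it is close to a consistent map.

\begin{proposition}\label{prop_embed}
For every chain, priors $\mu$ and $\nu$, and $\eta>0$, there are a network environment and a constant $K>0$ such that
\begin{align*}
K\,v(\mu)&\le\sup\{\text{outputs of $\eta$-plays of the chain under }\mu\}+\eta,\\
K\,v(\nu)&\ge\sup\{\text{equilibrium outputs of the chain under }\nu\}-\eta.
\end{align*}
\end{proposition}

\section{Discussion}\label{sec_disc}

We conclude with two remarks on the scope of the results.

\medskip

{\it What the designer needs to know.}
The decomposition $\theta=\xi+e$ depends only on the prior, and the solution of the SDP depends only on the environment and on $Z$.
The policies behind Theorem~\ref{thm_main} combine the two.
A designer who has decomposed her prior once can therefore use MU's solution in every game.

\medskip

{\it Fixed games.}
Our constants are exact for the worst case over all finite populations.
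A particular game may lose much less, as the symmetric games of \citet{SY} show.
The proof of Proposition~\ref{prop_filter} uses compactness and gives no bound on the size of the networks.
We do not determine the best constant for a given number of agents.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\setcounter{equation}{0}

\section{Proofs of main results}\label{app}

We prove the three propositions first, then Theorem~\ref{thm_comp}, and finally Theorems~\ref{thm_main} and~\ref{thm_univ}.
We begin with three known facts.
The first follows from Fatou's lemma and uniform integrability.

\begin{lemma}\label{lem_lim}
Let $(U_k,Y_k)$ be bounded in $L^2$ and converge in distribution to $(U,Y)$.
Then $\|Y\|\le\liminf\|Y_k\|$, and $\E[U_k\psi(Y_k)]\to\E[U\psi(Y)]$ for bounded continuous $\psi$.
If all $U_k$ have the same law, then also $\E[U_kY_k^\top]\to\E[UY^\top]$.
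\end{lemma}

The second is due to \citet{K73}; see also \citet[Theorem~16.21]{K02}.

\begin{lemma}\label{lem_kal}
Let $(X_t)_{t\in[0,1]}$ be a real process that is continuous in probability, with $X_0=0$.
Suppose that its increments over disjoint intervals of equal length are exchangeable.
Then, on an enlarged probability space,
\[
X_t=\alpha t+s_0B^\circ_t+\sum_{j\ge1}s_j(\1\{\tau_j\le t\}-t)\quad\text{a.s. for each }t.
\]
Here $B^\circ$ is a Brownian bridge, each $\tau_j$ is uniform on $[0,1]$, $\sum_js_j^2<\infty$ a.s., and $(\alpha,s),B^\circ,\tau_1,\tau_2,\dots$ are independent.
\end{lemma}

The third is Theorem~1.2 of \citet{KL}, in the form for log-concave measures given in their introduction.
We write $\Ent$ for differential entropy.

\begin{lemma}\label{lem_slice}
There is a universal constant $L_0$ such that $\Ent(X)\ge-j\log L_0$ for every $j$ and every $X$ in $\R^j$ with a log-concave density and identity covariance.
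\end{lemma}

We also record an identity.
Let $T$ be an averaging operator and let $a\in H$.
Let $\calF(a)$ be the $\sigma$-field generated by $s$, by all $a(\tau_j)$, and by $\B f$ for all $f\in H$ that are functions of $a$.
Conditioning the series term by term and using independence gives
\begin{equation}\label{lift}
\E[Tf\mid\calF(a)]=T\big(\E[f\mid a]\big),\qquad f\in H.
\end{equation}

\subsection*{Proof of Proposition~\ref{prop_rigid}}

Let $T$ be consistent on $H_N$, let $A_1,\dots,A_N$ be the cells, and put $Y_k=T(\1_{A_k}-1/N)$.
For distinct $j,k,l$, the pair $(\1_{A_j}-1/N,\ \1_{A_k}-\1_{A_l})$ is a test, so $\E[Y_jY_k]=\E[Y_jY_l]$.
Hence all off-diagonal entries of the symmetric matrix $(\E[Y_jY_k])$ are equal.
Its rows sum to zero, since $\sum_kY_k=0$.
It is therefore a multiple of the Gram matrix of the functions $\1_{A_k}-1/N$, which proves the first claim.

Averaging operators are consistent by \eqref{lift}.
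Conversely, let $T$ be consistent on $H_\infty$.
By the first claim, it extends continuously to $H$.
Put $\phi(f)=\E[e^{\mathrm{i}Tf}]$, which is continuous on $H$.
We show that $\phi$ is invariant under permutations of cells.

Suppose that $f'$ is obtained from $f\in H_N$ by interchanging the values on two cells, and that these values differ by $d$.
Then $\bar f=(f+f')/2$ and $g=(f-f')/2$ form a test, so $\E[e^{\mathrm{i}T\bar f}\,Tg]=0$.
Since $|\sin x-x|\le x^2/2$,
\begin{equation}\label{swap}
|\phi(f)-\phi(f')|=2\big|\E[e^{\mathrm{i}T\bar f}(\sin Tg-Tg)]\big|\le\|T\|^2|g|^2=\frac{\|T\|^2d^2}{2N}.
\end{equation}

Now let $\varpi$ be a map of $[0,1]$ that permutes the $N_0$ cells of some level by translations.
Let $u\in H$ be $K$-Lipschitz, and let $u_N$ be its projection on $H_N$ for $N\ge N_0$.
The values of $u_N$ on neighboring cells differ by at most $K/N$.
So do consecutive entries in the sorted list of its $N$ values.
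Every permutation of $N$ labels is a product of at most $N^2/2$ transpositions of consecutive labels.
We can thus pass from $u_N$ to $u_N\circ\varpi$ by at most $N^2/2$ interchanges, each with $|d|\le K/N$.
By \eqref{swap},
\[
|\phi(u_N)-\phi(u_N\circ\varpi)|\le\frac{\|T\|^2K^2}{4N}.
\]
Letting $N\to\infty$ gives $\phi(u)=\phi(u\circ\varpi)$.
By density, this holds for all $u\in H$.

Put $X_t=T(\1_{[0,t]}-t)$.
Since $T$ is linear, the invariance of $\phi$ shows that the increments of $X$ over the cells of any level are exchangeable.
By continuity in $L^2$, so are its increments over any disjoint intervals of equal length.
Apply Lemma~\ref{lem_kal}.
We have $\alpha=X_1=0$ and $t(1-t)\E\sum_js_j^2=\E[X_t^2]<\infty$.
With $\B f=\int f\,dB^\circ$, we obtain an averaging operator that agrees with $T$ on the functions $\1_{[0,t]}-t$, and hence on $H_\infty$.
\QED

\medskip

The proposition yields a compactness property.

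\begin{lemma}\label{lem_cpt}
Let $N_k\to\infty$, and let $T_k$ be consistent on $H_{N_k}$ and coupled with $\theta\sim\mu$, with $\sup_k\|T_k\|<\infty$.
Then there is an averaging operator $T$ coupled with $\theta\sim\mu$ such that, along a subsequence, $(\theta,(T_kf)_{f\in H_\infty})$ converges to $(\theta,(Tf)_{f\in H_\infty})$ in finite-dimensional distributions and $\|T\|\le\liminf\|T_k\|$.
\end{lemma}

\begin{proof}
The space $H_\infty$ has a countable algebraic basis.
Tightness and a diagonal argument give a limit on this basis, which we extend linearly.
The limit is consistent and obeys the norm bound by Lemma~\ref{lem_lim}.
Proposition~\ref{prop_rigid} now applies.
\end{proof}

We use the following conventions below.
A square-integrable random element $y$ of $H_N$ defines the map $T_yf=\ip{f}{y}$.
If $T_y$ is consistent, then $\|y\|^2=(N-1)\|T_y\|^2$.
It suffices to check consistency on tests with rational values.
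Indeed, any test $(f,g)$ is a limit of rational pairs whose first entry is constant, and whose second entry has mean zero, on each level set of $f$.
Finally, on the probability space $[0,1]$, let $y^\circ$ be the random element of $H_N$ with $\ip{f}{y^\circ(\omega)}=f(\omega)$ for all $f\in H_N$.
It satisfies $\|y^\circ\|^2=N-1$.

\subsection*{Proof of Proposition~\ref{prop_filter}}

Let $\rho_N$ be the supremum of $\E[\theta\cdot Th]$ over consistent maps on $H_N$ with $\|T\|\le1$ that are coupled with $\theta\sim\mu$.
By Lemmas~\ref{lem_lim} and~\ref{lem_cpt}, $\limsup_N\rho_N\le\rho(h)$.
Let $\eps'>0$, and fix $N$ with $h\in H_N^m$ and $\rho_N\le\rho(h)+\eps'$.
Put $w=\sqrt{N-1}\sum_k\theta_kh_k$, a random element of $H_N$.
Under $\mu$,
\begin{equation}\label{cons}
\E\ip{y}{w}\le\rho_N\|y\|\qquad\text{whenever $T_y$ is consistent.}
\end{equation}

{\it The chain.}
Choose tests $(f_i,g_i)_{i\ge1}$ in $H_N$ that include a nonzero multiple of every rational test and satisfy
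\[
(f_{2k},g_{2k})=(f_{2k-1},-g_{2k-1})\qquad\text{and}\qquad\sum_i|f_i-g_i|^2\le1.
\]
There are $L$ rounds with $2L$ agents each.
Let $x_0=0$.
In round $t$, put $y_t=x_{t-1}+w/L$.
The $i$-th agent of the round has the target $\ell_i=\ip{f_i+g_i}{y_t}$.
Given her action $a_i$, define
\[
d_i=a_i-\ip{f_i}{y_t}\qquad\text{and}\qquad x_t=y_t+\sum_{i\le2L}d_i\,(f_i-g_i).
\]
After the last round, $N-1$ output agents forecast the coordinates of $x_L$ in an orthonormal basis.
Every target is linear in the state and in earlier actions, so this is a chain.

{\it The output under $\nu$.}
Work on $[0,1]$ with $\theta=\zeta$.
Let the $i$-th agent of each round observe $f_i$, and let the output agents observe everything.
Then $\E[a_ig_i]=0$ and $\E[a_if_i]=\E[\ell_if_i]$.
Hence
\[
\E\big[d_i\ip{f_i-g_i}{y^\circ}\big]=\E\big[\ip{g_i}{y_t}f_i+\ip{f_i}{y_t}g_i\big].
\]
The right side is odd in $g_i$, so these terms cancel in pairs, and $\E\ip{x_t}{y^\circ}=\E\ip{y_t}{y^\circ}$.
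Summing over rounds gives $\E\ip{x_L}{y^\circ}=\E\ip{w}{y^\circ}=\sqrt{N-1}\,\ip{h}{\zeta}$.
By the Cauchy--Schwarz inequality, the output $\|x_L\|^2$ is at least $\ip{h}{\zeta}^2$.

{\it The output under $\mu$.}
Let $\eta=L^{-4}/8$, and consider round $t$ of an $\eta$-play.
Put $\lambda_i=\E[(\ell_i-a_i)a_i]+2\eta$.
Taking $\chi(x)=(x\pm\psi(x))/2$ gives
\begin{equation}\label{slack}
|\E[(\ell_i-a_i)\psi(a_i)]|\le\lambda_i\qquad\text{for every $1$-Lipschitz }\psi.
\end{equation}
In particular $\lambda_i\ge0$.
Next,
\[
(\ell_i-a_i)a_i=\ip{f_i}{y_t}\ip{g_i}{y_t}-d_i\ip{f_i-g_i}{y_t}-d_i^2,
\]
and the first term on the right cancels in pairs.
We also have $|x_t-y_t|^2\le\sum_id_i^2$.
Expanding $\|x_t\|^2$ therefore yields
\begin{equation}\label{energy}
\|x_t\|^2\le\|y_t\|^2-D_t+L^{-3},\qquad\text{where}\quad D_t\equiv\sum_{i\le2L}\big(\|d_i\|^2+2\lambda_i\big)\ge0.
\end{equation}
Thus $\|x_t\|\le\|y_t\|+L^{-3/2}$, and so $\|y_t\|\le\|w\|+1$ for all $t$.

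We claim that there is $k$ such that, whenever $L\ge k$, every round of every $\eta$-play satisfies
\begin{equation}\label{robust}
\E\ip{y_t}{w}\le\rho_N\|y_t\|+\eps'+kD_t.
\end{equation}
Otherwise, choose a violating round for each $k$.
Along this sequence $D_t\to0$, and along a subsequence $(\theta,y_t)$ converges in distribution to some $(\theta,y)$.
For each fixed $i$ we have $\|d_i\|\to0$ and $\lambda_i\to0$.
By \eqref{slack} and Lemma~\ref{lem_lim}, $\E[\ip{g_i}{y}\psi(\ip{f_i}{y})]=0$ for all bounded Lipschitz $\psi$.
So $T_y$ is consistent.
But Lemma~\ref{lem_lim} also gives $\E\ip{y}{w}\ge\rho_N\|y\|+\eps'$, which contradicts \eqref{cons}.

Since $x_{t-1}=y_t-w/L$, we have $\|y_t\|^2\le\|x_{t-1}\|^2+\frac2L\E\ip{y_t}{w}$.
Combining this with \eqref{energy} and \eqref{robust}, we obtain, for all sufficiently large $L\ge2k$,
\[
\|x_t\|^2\le\|x_{t-1}\|^2+\frac2L\big(\rho_N\|y_t\|+\eps'\big)+L^{-3}\le\Big(\|x_{t-1}\|+\frac{\rho_N}{L}\Big)^2+\frac{3\eps'}{L}.
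\]
By induction, $\|x_t\|\le t\rho_N/L+\sqrt{3\eps't/L}$.
For an output agent, the choice $\chi(x)=x$ gives $\|a_i\|^2\le\|\ell_i\|^2+2\eta$.
The output is therefore at most $(\rho(h)+\eps'+\sqrt{3\eps'})^2+2N\eta$.
This is at most $\rho(h)^2+\eps$ once $\eps'$ is small and $L$ is large.
\QED

\subsection*{Proof of Proposition~\ref{prop_embed}}

We choose a small $\delta$, then a small $\eps$, and then a large $M$.
All estimates are uniform over information structures under the two priors.

{\it Step 1: a symmetric game.}
Let $\Omega$ be the diagonal matrix with entry $1$ for each output agent and $\delta$ for the others.
Put
\[
J=\Omega^{-1}(\Delta-\Delta C-C^\top\Delta)\Omega^{-1}.
\]
Let $\hat J$ have the same diagonal as $J$ and the off-diagonal entries $-|J_{ij}|$.
After scaling to unit diagonal, both matrices equal $I+O(\sqrt\delta)$.
So both are positive definite for small $\delta$.

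Choose a vector $r_i$ of rational length within distance $\delta^{n+1}$ of $\delta^ib_i/\Omega_{ii}$.
Since $\Delta^{-1}C^\top\Delta=O(\delta)$, for $z=\Omega a$ we have
\begin{equation}\label{sym}
r_i\cdot\theta-(Jz)_i=\frac{\delta^i}{\Omega_{ii}}\,(\ell_i-a_i+e_i),\qquad|e_i|\le K_0\delta(|a|+|\theta|).
\end{equation}
Here $e_i$ is linear in $(a,\theta)$, and $K_0$ depends only on the chain.

{\it Step 2: a weighted network.}
Write $2r_i=(\alpha_i-\alpha_i')u_i$ with positive rationals $\alpha_i,\alpha_i'$ and a unit vector $u_i$, taking $u_i=1$ if $m=1$.
Replace agent $i$ by two groups of sizes $M\alpha_i^2$ and $M\alpha_i'^2$, where $M$ makes all sizes integers.
Every member of these groups has the row $u_i$ in $R$.
Let $\iota_i$ and $\iota_i'$ be the indicator vectors of the two groups, scaled to unit length.

Put $J_1=(J-\hat J)/2$ and $J_2=(J+\hat J)/2$.
Let $\Gamma$ be the symmetric matrix that acts as
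\[
\begin{bmatrix}\eps J_1&I-\eps J_2\\I-\eps J_2&\eps J_1\end{bmatrix}
\]
in the orthonormal system $(\iota_1,\dots,\iota_n,\iota_1',\dots,\iota_n')$ and vanishes on its orthogonal complement.
For small $\eps$, the entries of $\Gamma$ are nonnegative and of order at most $1/M$, and its diagonal is zero.
It acts as $I-\eps\hat J$ on the vectors $\iota_i+\iota_i'$ and as $-I+\eps J$ on the vectors $\iota_i-\iota_i'$.
Its spectral radius is therefore less than one and does not depend on $M$.

Let $\sigma$ be the equilibrium for $Q=I+\Gamma$ under some information structure.
Put
\[
\tilde\sigma=\frac{\eps\sigma}{\sqrt M},\qquad x_i=\iota_i\cdot\tilde\sigma,\qquad x_i'=-\iota_i'\cdot\tilde\sigma,\qquad z=\frac{x+x'}{2},\qquad a=\Omega^{-1}z.
\]
In the estimates involving $\eps$, constants may depend on $\delta$ but not on $M$.
By \eqref{foc}, $\E[\tilde\sigma^\top Q\tilde\sigma]\le O(\eps)\|\tilde\sigma\|$.
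The matrix $Q$ acts as $\eps J$ on the span of the vectors $\iota_i-\iota_i'$, and it is at least $I$ on the orthogonal complement.
Hence $\|\tilde\sigma\|=O(1)$, and the component of $\tilde\sigma$ in that complement has norm $O(\sqrt\eps)$.
Consequently,
\begin{equation}\label{close}
\|x-x'\|=O(\sqrt\eps)\qquad\text{and}\qquad\frac{\eps^2}{M}\cdot\frac{\|\sigma\|^2}{2}=\|z\|^2+O(\eps).
\end{equation}

Let $\bar P_i$ and $\bar P_i'$ be the averages of the conditional expectation operators of the members of the two groups.
Summing the best responses within each group gives
\begin{equation}\label{group}
x_i=\bar P_i(x_i'+\eps p_i)\qquad\text{and}\qquad x_i'=\bar P_i'(x_i+\eps p_i'),
\end{equation}
where $p_i=\alpha_iu_i\cdot\theta-(J_1x+J_2x')_i$ and $p_i'=-\alpha_i'u_i\cdot\theta-(J_2x+J_1x')_i$.
These variables have norm $O(1)$, and
\begin{equation}\label{sum}
p_i+p_i'=2\big(r_i\cdot\theta-(Jz)_i\big).
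\end{equation}

{\it Step 3: comparison with the chain.}
Let $\chi$ be nondecreasing and $1$-Lipschitz.
All variables above have mean zero, so we may assume $\chi(0)=0$.
Let $\Psi$ be an antiderivative of $\chi$; it is convex.
By \eqref{group} and Jensen's inequality,
\[
\E\Psi(x_i)\le\E\Psi(x_i'+\eps p_i)\le\E\Psi(x_i')+\eps\E[p_i\chi(x_i')]+\frac{\eps^2}{2}\|p_i\|^2.
\]
Add the same inequality with the two groups interchanged, divide by $\eps$, and use \eqref{close}.
This gives $\E[(p_i+p_i')\chi(z_i)]\ge-O(\sqrt\eps)$, uniformly in $\chi$.
By \eqref{sym} and \eqref{sum}, we can choose $\eps$ so small that
\[
\E[(\ell_i-a_i+e_i)\chi(a_i)]\ge-\delta\qquad\text{for all $i$ and all such }\chi,
\]
and that the term $O(\eps)$ in \eqref{close} is at most $\delta$.

Taking $\chi(x)=x$ yields $\|a_i\|\le\|\ell_i\|+\|e_i\|+1$.
By induction on $i$, $\|a\|\le K_1(1+\|\theta\|+\|e\|)$ with $K_1$ depending only on the chain.
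For small $\delta$, the bound in \eqref{sym} then shows that $\|a\|$ is bounded independently of $\delta$ and that $\|e\|=O(\delta)$.
So $a$ is an $O(\delta)$-play, and its output differs from $\|z\|^2$ by $O(\delta^2)$.
With $K=\eps^2/M$, equation \eqref{close} gives the first inequality of the proposition for the weighted network, with error $O(\delta)$.

For the second inequality, take an information structure for the chain under $\nu$, with equilibrium $a^\circ$.
Give $\calF_i$ to every member of the two groups that replace $i$.
Then $\bar P_i=\bar P_i'=P_i$, so $x_i$ and $x_i'$ are $\calF_i$-measurable.
Adding the equations in \eqref{group} gives $P_i(p_i+p_i')=0$, that is, $a_i=P_i(\ell_i+e_i)$.
By induction on $i$, $\|a-a^\circ\|=O(\delta)$.
This gives the second inequality with error $O(\delta)$.
Fix $\delta$ so that all the $O(\delta)$ terms are below $\eta/2$.

{\it Step 4: removing the weights.}
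Choose $K_2$, independent of $M$, such that all entries of $\Gamma$ are at most $K_2/M$, and put $\beta=-K_2/M$.
Form a random graph $G$ by linking each pair $\{j,k\}$ independently with probability $\Gamma_{jk}/|\beta|$.
The entries of $|\beta|G-\Gamma$ above the diagonal are independent, have mean zero, and are $O(1/M)$.
Only $O(M^3)$ terms in the expansion of $\tr(|\beta|G-\Gamma)^4$ have nonzero expectation, so this trace has expectation $O(1/M)$.
Hence there are graphs for which $|\beta|G-\Gamma\to0$ in operator norm as $M\to\infty$.

For large $M$, the spectral radius of $|\beta|G$ is less than one, so $Q'=I-\beta G$ defines a network environment.
Let $\sigma$ and $\sigma'$ be the equilibria for $Q$ and $Q'$ under the same information.
By \eqref{foc},
\[
\E[(\sigma-\sigma')^\top Q'(\sigma-\sigma')]=\E[(\sigma-\sigma')^\top(Q'-Q)\sigma].
\]
The least eigenvalue of $Q'$ stays away from zero as $M\to\infty$, so $\|\sigma-\sigma'\|=o(\|\sigma\|)$.
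Since $K\|\sigma\|^2=O(1)$, replacing $Q$ by $Q'$ changes $Kv(\mu)$ and $Kv(\nu)$ by less than $\eta/2$ for large $M$.
\QED

\subsection*{Proof of Theorem~\ref{thm_comp}}

{\it Step 1: a convex description of $\kappa$.}
For an averaging operator coupled with $\theta\sim\mu$, define $T^*\theta\in H^m$ by $\ip{T^*\theta}{h}=\E[\theta\cdot Th]$.
Let $\calD$ be the set of all $T^*\theta$ with $\|T\|\le1$.
It is bounded and contains $0$.
It is convex, because we can randomize between two couplings, which keeps $s$ independent of $(\B,\tau)$.
It is closed by Lemmas~\ref{lem_lim} and~\ref{lem_cpt}.
Its support function is $\rho$.

Let $c_*=\max\{c\ge0:c\zeta\in\calD\}$.
The constraint defining $\kappa\equiv\kappa(\mu\mid\nu)$ reads $T^*\theta=\|T\|^2\zeta$.
If it holds, then rescaling $T$ shows $\|T\|\zeta\in\calD$, so $\kappa\le c_*^2$.
Conversely, suppose that $c_*>0$ and $T^*\theta=c_*\zeta$ with $\|T\|\le1$.
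Then $c_*T/\|T\|^2$ satisfies the constraint and has norm at least $c_*$.
Hence $\kappa=c_*^2$, and the supremum is attained.

{\it Step 2: the guarantees.}
Take any equilibrium under $\nu$, and let $v_0$ be its value.
Realize the joint law of the actions and the state as $(a,\zeta)$ on $[0,1]^2$, with $\zeta$ depending on the first coordinate.
By \eqref{foc}, $\E[(R\zeta-Qa)_i\mid a_i]=0$.

Let $T$ be an averaging operator coupled with $\theta\sim\mu$, and put $e=\theta-T\zeta$.
Extend $T$ to the space $\tilde H\supset H$ of mean-zero, square-integrable functions on $[0,1]^2$.
To do so, attach a new uniform coordinate to each $\tau_j$, and extend $\B$ to $\tilde H\ominus H$, using randomness independent of everything else.
Then $Tf$ is orthogonal to $e$ for every $f\in\tilde H\ominus H$, and \eqref{lift} remains valid on $\tilde H$.
Give agent $i$ the $\sigma$-field $\calF(a_i)$.
By \eqref{lift}, $Ta$ solves \eqref{foc} for the state $T\zeta$, with value $\|T\|^2v_0$.

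Suppose first that $\E[e\mid T\zeta]=0$.
We may change the coupling so that $\theta$ is conditionally independent of $(s,\B,\tau)$ given $T\zeta$.
Then $e$ has mean zero given all the signals.
So $Ta$ is also the equilibrium for the state $\theta$, with the same value.
Taking suprema gives $v(\mu)\ge\gamma(\mu\mid\nu)\,v(\nu)$.

Suppose instead that $T$ attains $\kappa$.
The equilibrium for $\theta$ is $Ta+b$, where $b$ is the equilibrium for the state $e$.
By \eqref{lift}, the closed subspace $T\tilde H$ is invariant under each self-adjoint operator $P_i$.
The orthogonal projection $\Pi$ onto it therefore commutes with each $P_i$.
Hence $\Pi b$ solves \eqref{foc} for the state $\Pi e=0$, and uniqueness gives $\Pi b=0$.
Thus $(b,e)$ is orthogonal to $(Ta,T\zeta)$, and
\[
v(\mu)\ge\kappa v_0+\E[b^\top Vb+b^\top We].
\]
In a convex environment the last term is nonnegative, so $v(\mu)\ge\kappa\,v(\nu)$.
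If both priors have covariance $Z$, then $\Var[e]=(1-\kappa)Z$.
The moments of $(b,e)$ then satisfy \eqref{sdp} with $(1-\kappa)Z$ in place of $Z$, so the last term is at least $(1-\kappa)\vl$.
This proves part (iii) and the ``if'' statements in parts (i) and (ii).

{\it Step 3: sharpness of $\kappa$.}
Let $c>\kappa$.
Then $\sqrt c\,\zeta\notin\calD$, so separation gives $h\in H^m$ with $\sqrt c\,\ip{h}{\zeta}>\rho(h)\ge0$.
As $\calD$ is bounded, we may take $h\in H_\infty^m$.
Apply Proposition~\ref{prop_filter} with a small $\eps$, decrease $\eta$ so that $\eta\le\eps$, and apply Proposition~\ref{prop_embed}.
In the resulting network environment,
\[
Kv(\mu)\le\rho(h)^2+2\eps<c\big(\ip{h}{\zeta}^2-\eps\big)\le cKv(\nu).
\]
This completes part (ii).

{\it Step 4: sharpness of $\gamma$.}
Suppose that $v(\mu)\ge c\,v(\nu)$ in every environment.
We construct $T$ with $\E[\theta\mid T\zeta]=T\zeta$ and $\|T\|^2\ge c$.
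This completes part (i), and with $c=\gamma(\mu\mid\nu)$ it shows that the supremum is attained.

Let $\zeta^N$ be the projection of $\zeta$ on $H_N^m$, with $N$ so large that $\zeta^N\ne0$.
Label the cells so that $\int_{A_1}\zeta_k\ne0$ for some $k$.
We build a chain as follows.
Agent $1$ has the target $\theta_k(N-1)/(N^2\int_{A_1}\zeta_k)$, and agents $2,\dots,N$ have the target $-(N-1)a_1$.
Put
\[
y=N\sum_{j\le N}a_j(\1_{A_j}-1/N)\in H_N.
\]
Let $(f_i,g_i,u_i)_{i\ge1}$ list all triples consisting of a rational test in $H_N$ and a vector in $\mathbb Q^m$.
For $i\le L$, add an agent with action $a_i'$ and target
\[
\ip{f_i+g_i}{y}+u_i\cdot(\theta-T_y\zeta^N).
\]
The designer's payoff is
\[
2\,\theta\cdot T_y\zeta^N-\frac{|\zeta^N|^2}{N-1}\,|y|^2-L\sum_{i\le L}\big(a_i'-\ip{f_i}{y}\big)^2.
\]

Under $\nu$, let $\theta=\zeta$.
Let agent $j\le N$ observe $\1_{A_j}$, and let the $i$-th added agent observe $f_i$.
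Then $a_j=\1_{A_j}-1/N$, so $y=y^\circ$ and $a_i'=f_i$.
The value is $|\zeta^N|^2$.
By assumption, some information structure under $\mu$ has value at least $c|\zeta^N|^2-1/L$.

Let $L\to\infty$ along these structures.
The form of the payoff implies that $\|y\|$ stays bounded and that $\|a_i'-\ip{f_i}{y}\|\to0$ for each $i$.
Pass to a limit $(\theta,y)$ in distribution along a subsequence, and put $T_N=T_y$.
By the best responses of the added agents and Lemma~\ref{lem_lim},
\[
\E\big[T_Ng_i+u_i\cdot(\theta-T_N\zeta^N)\mid T_Nf_i\big]=0\qquad\text{for all }i.
\]
The triples with $u_i=0$ show that $T_N$ is consistent.
Those with $g_i=0$ show that $\E[(\theta-T_N\zeta^N)e^{\mathrm{i}\ip{f}{y}}]=0$ for all $f\in H_N$.
By uniqueness of Fourier transforms, $\E[\theta\mid y]=T_N\zeta^N$.
Lemma~\ref{lem_lim} also gives
\begin{equation}\label{gam}
2\E[\theta\cdot T_N\zeta^N]-\|T_N\|^2|\zeta^N|^2\ge c|\zeta^N|^2.
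\end{equation}

By \eqref{gam}, the norms $\|T_N\|$ are bounded.
Let $T$ be a limit as in Lemma~\ref{lem_cpt}.
Since $\zeta^N\to\zeta$ and the norms are bounded, $(\theta,T_N\zeta^N)$ converges in distribution to $(\theta,T\zeta)$ along the subsequence.
By Lemma~\ref{lem_lim}, $\E[\theta\mid T\zeta]=T\zeta$, and \eqref{gam} holds for $T$ and $\zeta$.
As $\E[\theta\cdot T\zeta]=\|T\|^2|\zeta|^2$, we conclude that $\|T\|^2\ge c$.
\QED

\subsection*{Proof of Corollary~\ref{cor_order}}

Statement (i) implies (ii).
Under (ii), $\kappa(\mu\mid\nu)\ge1$.
An operator attaining it satisfies $\Var[\theta-T\zeta]=(1-\|T\|^2)Z$, so $\|T\|=1$ and $\theta=T\zeta$.
Under (iii), $\gamma(\mu\mid\nu)\ge1$, which gives (i).
\QED

\subsection*{Proof of Theorem~\ref{thm_main}}

For dual feasible $\Lambda$, the expectation in the definition of $\res(\pi)$ equals
\[
\E[\sigma^\top A_\Lambda\sigma-2\sigma^\top B_\Lambda\theta]+C_\Lambda\bullet Z
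=\E[\sigma^\top\Lambda(Q\sigma-R\theta)]-\val(\pi)+C_\Lambda\bullet Z.
\]
The first term on the right vanishes by \eqref{foc}.
Proposition~\ref{prop_MU} then gives $\res(\pi)=\vp-\val(\pi)$.

Let $\nu=N(0,Z)$, so that $v(\nu)=\vp$.
By Theorem~\ref{thm_comp}, it remains to show that $\kappa(\mu\mid\nu)=\kappa(\mu)$ and $\gamma(\mu\mid\nu)=\gamma(\mu)$.
Given $s$, the vector $T\zeta$ has law $N(0,Z\sum_js_j^2)$.
So it is a Gaussian scale mixture with share $\|T\|^2$, and each constraint on $T$ implies the corresponding constraint on $\xi=T\zeta$.

Conversely, given $\xi=S\g$, take $s=(S,0,0,\dots)$ and $\B\zeta=\g$.
On the orthogonal complement of $\zeta_1,\dots,\zeta_m$, let $\B$ be independent of $(\theta,S,\g)$.
Then $T\zeta=\xi$, and $Tf$ is orthogonal to $\theta-\xi$ for every $f$ in that complement.
So each constraint on $\xi$ implies the corresponding constraint on $T$.
\QED

\subsection*{Proof of Theorem~\ref{thm_univ}}

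The constant $\kappa(\mu)$ is invariant under invertible linear maps, so we take $Z=I$ and $\g\sim N(0,I)$.
We use the numerical values
\[
0.2702<q_*<0.2703,\quad0.3307<\calI(q_*)<0.3309,\quad\kappa_*<0.405,\quad\calI(0.42)>0.39,
\]
and the identity $\calI(q_*)^2=\kappa_*q_*$.

\begin{lemma}\label{lem_three}
Let $F\subset\R^m$ be a finite set whose convex hull contains $0$.
Then some $F$-valued function $Y$ of $\g$ satisfies $\E[Y\cdot\g]\ge\sqrt{\kappa_*}\,\|Y\|$.
\end{lemma}

\begin{proof}
If $0\in F$, take $Y=0$.
Assume from now on that $0\notin F$.

Suppose first that the angle between some $x,y\in F$ has cosine at most $-1/3$.
Scale so that $|x|=1\ge|y|=r$.
Let $Y=x$ when $(x-y)\cdot\g$ is in its upper tail of probability $q$, and let $Y=y$ otherwise.
Then $\E[Y\cdot\g]=\calI(q)|x-y|$, so it suffices to find $q$ with
\[
\calI(q)^2\big(1+\tfrac23r+r^2\big)\ge\kappa_*\big(q+(1-q)r^2\big).
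\]
For $r\le1/3$, take $q=q_*$.
The inequality reduces to $\frac23q_*\ge(1-2q_*)r$, which holds.
For $r\ge1/3$, take $q=0.42$.
The function $0.39^2(1+\frac23r+r^2)-0.405(0.42+0.58r^2)$ is concave and is positive at $r=1/3$ and $r=1$.

Suppose now that all cosines exceed $-1/3$.
Let $x$ be a longest point of $F$, scaled so that $|x|=1$.
Every linear functional is nonpositive somewhere on $F$.
So we can choose $y\in F$ with $y\cdot x\le0$, and then $z\in F$ with $z\cdot(x+y/|y|)\le0$.
Put $y_1=y\cdot x$, $z_1=z\cdot x$, and $l^2=|y|^2+|z|^2\le2$.
Then
\[
-|y|/3\le y_1\le0,\qquad|z_1|\le|z|/3,\qquad y\cdot z\le-z_1|y|.
\]
Let $d$ be the component of $y-z$ orthogonal to $x$.
We have
\[
|d|^2=l^2-2y\cdot z-(y_1-z_1)^2\ge\tfrac89l^2+2z_1(|y|+y_1).
\]
If $z_1\ge0$, then $|d|^2\ge\frac89l^2$ and $y_1+z_1\le l/3$.
If $z_1<0$, then $|d|^2\ge\frac59l^2$ and $y_1+z_1\le0$.

Let $Y=x$ when $x\cdot\g$ is in its upper tail of probability $q_*$.
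Otherwise, let $Y=y$ if $d\cdot\g>0$ and $Y=z$ if not.
In both of the cases above,
\[
\E[Y\cdot\g]=\calI(q_*)\Big(1-\frac{y_1+z_1}{2}\Big)+\frac{1-q_*}{\sqrt{2\pi}}\,|d|\ \ge\ \calI(q_*)+0.2169\,l.
\]
Squaring and using $2l\ge\sqrt2\,l^2$, we obtain
\[
(\E[Y\cdot\g])^2\ge\kappa_*q_*+0.148\,l^2\ge\kappa_*\Big(q_*+\frac{1-q_*}{2}\,l^2\Big)=\kappa_*\|Y\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_vec}
Let $X$ be a mean-zero, square-integrable vector in $\R^m$.
The supremum of $\E[X\cdot\xi]$ over Gaussian scale mixtures $\xi$ of share at most $1$ coupled with $X$ is at least $\sqrt{\kappa_*}\,\|X\|$.
\end{lemma}

\begin{proof}
By approximation in $L^2$, we may assume that $X\neq0$ has finite support $F$.
For a distribution $p$ on $F$, let $w(p)\ge0$ be the maximum of $\E[Y\cdot\g]$ over couplings with $Y\sim p$.
Let $\bar w$ be the concave envelope of $w^2$, evaluated at the law of $X$.

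Suppose that this law is a finite mixture $\sum_j\lambda_jp_j$.
Draw $j$ with probability $\lambda_j$, draw $(X,\g)$ from an optimal coupling for $p_j$, and set $S=w(p_j)$.
Then $S$ is independent of $\g$, and $\E[X\cdot S\g]=\E[S^2]=\sum_j\lambda_jw(p_j)^2$.
After normalizing $S$, we see that the supremum in the lemma is at least $\sqrt{\bar w}$.

The law of $X$ is in the relative interior of the simplex on $F$, so the envelope has a supporting hyperplane there.
That is, some $u:F\to\R$ satisfies $\E[u(X)]=\bar w$ and $\sum_xp(x)u(x)\ge w(p)^2$ for all $p$.
Let $c\in\R^m$ minimize $\max_{x\in F}(\kappa_*|x-c|^2-u(x))$, and let $t$ be the minimum.
By the first-order condition, $c$ lies in the convex hull of the set $F'$ of maximizing points.
Lemma~\ref{lem_three}, applied to $F'-c$, gives a distribution $p$ on $F'$ with
\[
w(p)^2\ge\kappa_*\sum_xp(x)|x-c|^2=\sum_xp(x)u(x)+t.
\]
Hence $t\le0$, and $\bar w=\E[u(X)]\ge\kappa_*\E|X-c|^2\ge\kappa_*\|X\|^2$.
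\end{proof}

{\it The lower bound in part (i).}
Let $\calM$ be the set of matrices $\E[\theta\xi^\top]$, where $\xi$ is a Gaussian scale mixture of share at most $1$.
It is convex, by randomization.
If $cI\in\calM$ with $c>0$, then rescaling $\xi$ as in Step~1 of the proof of Theorem~\ref{thm_comp} shows that $\kappa(\mu)\ge c^2$.

For any matrix $U$, Lemma~\ref{lem_vec} with $X=U^\top\theta$ shows that the support function of $\calM$ at $U$ is at least $\sqrt{\kappa_*\,U\bullet U}$.
So $\calM$ contains the open Frobenius ball of radius $\sqrt{\kappa_*}$.
In particular, it contains $cI$ whenever $c^2<\kappa_*/m$.
Thus $\kappa(\mu)\ge\kappa_*/m$.

{\it Sharpness in part (i).}
Let $\theta_1,\dots,\theta_m$ be the standardized indicators of independent events $A_k$ of probabilities $p_k=\eps^k$.
Write a mixture attaining $\kappa=\kappa(\mu)$ as $\sqrt\kappa\,S\g$ with $\|S\|=1$.
Put $q_k=\Pr(A_k\mid S)$ and $\psi_k=\calI(q_k)/\sqrt{p_k}$.
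Conditioning on $S$ gives
\[
\sqrt\kappa=\E[\theta_kS\g_k]\le\frac{\E[S\psi_k]}{\sqrt{1-\eps}}.
\]
Summing over $k$, we get $m^2(1-\eps)\kappa\le\|\sum_k\psi_k\|^2$.
Since $\calI(q)^2\le\kappa_*q$, we have $\|\psi_k\|^2\le\kappa_*$.
There is also a constant $K$ with $\calI(q)\le Kq^{3/4}\le Kq^{1/4}$ on $[0,1]$.
For $k<l$, H\"older's inequality gives
\[
\E[\psi_k\psi_l]\le K^2\,\frac{\E[q_k^{1/4}q_l^{3/4}]}{\sqrt{p_kp_l}}\le K^2\Big(\frac{p_l}{p_k}\Big)^{1/4}\le K^2\eps^{1/4}.
\]
Hence $\kappa\le\kappa_*/m+o(1)$ as $\eps\to0$.
The remaining claims in part (i) follow from Theorem~\ref{thm_main}.

{\it Part (ii).}
Let a real variable $X$ have a log-concave density $f$ and distribution function $F$, and put $Y=\Phi^{-1}(F(X))$.
Then $Y$ is standard normal and $\E[\1\{X>x\}Y]=\calI(F(x))$.
Integrating over $x$ and applying Jensen's inequality,
\begin{equation}\label{ent}
\E[XY]=\int\calI(F(x))\,dx=\E\Big[\frac{\varphi(Y)}{f(X)}\Big]\ge\frac{e^{\Ent(X)}}{\sqrt{2\pi e}}.
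\end{equation}

Now let $\theta$ be log-concave with identity covariance.
Apply this construction to $\theta_k$ conditionally on $\theta_1,\dots,\theta_{k-1}$, and call the result $\g_k$.
Then $\g\sim N(0,I)$.
By \eqref{ent} and Jensen's inequality,
\[
\E[\theta_k\g_k]\ge\frac{\exp\Ent(\theta_k\mid\theta_1,\dots,\theta_{k-1})}{\sqrt{2\pi e}}.
\]
The marginals of $\theta$ are log-concave.
The arithmetic--geometric mean inequality, the chain rule for entropy, and Lemma~\ref{lem_slice} therefore give
\[
\sum_{k\le j}\E[\theta_k\g_k]\ge cj\quad\text{for all }j\le m,\qquad\text{where}\quad c\equiv\frac{1}{L_0\sqrt{2\pi e}}.
\]
Summation by parts yields $\sum_ku_k\E[\theta_k\g_k]\ge c\sum_ku_k$ whenever $u_1\ge\dots\ge u_m\ge0$.

The same argument applies after orthogonal transformations of $\theta$ and of $\g$.
By the singular value decomposition, the support function of $\calM$ at any $U$ is thus at least $c$ times the sum of the singular values of $U$.
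So $\calM$ contains the open ball of radius $c$ in the operator norm, and $\kappa(\mu)\ge c^2$.
\QED

\begin{thebibliography}{99}

\bibitem[Alon and Naor(2006)]{AN}
N.~Alon and A.~Naor.
\newblock Approximating the Cut-Norm via Grothendieck's Inequality.
\newblock \emph{SIAM Journal on Computing}, 35(4):787--803, 2006.

\bibitem[Bergemann and Morris(2013)]{BM}
D.~Bergemann and S.~Morris.
\newblock Robust Predictions in Games with Incomplete Information.
\newblock \emph{Econometrica}, 81(4):1251--1308, 2013.

\bibitem[Bergemann et~al.(2017)]{BHM}
D.~Bergemann, T.~Heumann, and S.~Morris.
\newblock Information and Interaction.
\newblock Working paper, 2017.

\bibitem[Blackwell(1953)]{Blackwell}
D.~Blackwell.
\newblock Equivalent Comparisons of Experiments.
\newblock \emph{Annals of Mathematical Statistics}, 24(2):265--272, 1953.

\bibitem[Cox(1957)]{Cox}
D.~R. Cox.
\newblock Note on Grouping.
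\newblock \emph{Journal of the American Statistical Association}, 52:543--547, 1957.

\bibitem[Grothendieck(1953)]{Groth}
A.~Grothendieck.
\newblock R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques.
\newblock \emph{Boletim da Sociedade de Matem\'atica de S\~ao Paulo}, 8:1--79, 1953.

\bibitem[Hardin(1982)]{Hardin}
C.~D. Hardin, Jr.
\newblock On the Linearity of Regression.
\newblock \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 61:293--302, 1982.

\bibitem[Kallenberg(1973)]{K73}
O.~Kallenberg.
\newblock Canonical Representations and Convergence Criteria for Processes with Interchangeable Increments.
\newblock \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 27:23--36, 1973.

\bibitem[Kallenberg(2002)]{K02}
O.~Kallenberg.
\newblock \emph{Foundations of Modern Probability}.
\newblock Springer, 2nd edition, 2002.

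\bibitem[Kelley(1939)]{Kelley}
T.~L. Kelley.
\newblock The Selection of Upper and Lower Groups for the Validation of Test Items.
\newblock \emph{Journal of Educational Psychology}, 30(1):17--24, 1939.

\bibitem[Klartag and Lehec(2024)]{KL}
B.~Klartag and J.~Lehec.
\newblock Affirmative Resolution of Bourgain's Slicing Problem using Guan's Bound.
\newblock arXiv:2412.15044, 2024.

\bibitem[Massicot and Langbort(2024)]{ML}
O.~Massicot and C.~Langbort.
\newblock Almost-Bayesian Quadratic Persuasion (Extended Version).
\newblock arXiv:2212.13619, version of 2024.

\bibitem[Miyashita and Ui(2024)]{MUP}
M.~Miyashita and T.~Ui.
\newblock On the Pettis Integral Approach to Large Population Games.
\newblock arXiv:2403.17605, 2024.

\bibitem[Miyashita and Ui(2025)]{MU}
M.~Miyashita and T.~Ui.
\newblock LQG Information Design.
\newblock arXiv:2312.09479, version of August 2025.

\bibitem[Nesterov(1998)]{Nesterov}
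Y.~Nesterov.
\newblock Semidefinite Relaxation and Nonconvex Quadratic Optimization.
\newblock \emph{Optimization Methods and Software}, 9:141--160, 1998.

\bibitem[Rietz(1974)]{Rietz}
R.~E. Rietz.
\newblock A Proof of the Grothendieck Inequality.
\newblock \emph{Israel Journal of Mathematics}, 19:271--276, 1974.

\bibitem[Sayin and Ba\c{s}ar(2019)]{SB}
M.~O. Sayin and T.~Ba\c{s}ar.
\newblock Bayesian Persuasion with State-Dependent Quadratic Cost Measures.
\newblock arXiv:1907.09070, 2019.

\bibitem[Smolin and Yamashita(2026)]{SY}
A.~Smolin and T.~Yamashita.
\newblock Information Design in Smooth Games.
\newblock arXiv:2202.10883, version of April 2026.

\bibitem[Talagrand(1996)]{Tal}
M.~Talagrand.
\newblock Transportation Cost for Gaussian and Other Product Measures.
\newblock \emph{Geometric and Functional Analysis}, 6(3):587--600, 1996.

\bibitem[Tamura(2018)]{Tamura}
W.~Tamura.
\newblock Bayesian Persuasion with Quadratic Preferences.
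\newblock Working paper, 2018.

\bibitem[Ui(2016)]{Ui}
T.~Ui.
\newblock Bayesian Nash Equilibrium and Variational Inequalities.
\newblock \emph{Journal of Mathematical Economics}, 63:139--146, 2016.

\end{thebibliography}

\end{document}
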